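\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\ttt}{\mathit{tt}}
\newcommand{\subse}{\sqsubseteq}

\begin{document}

\pagestyle{plain}

\title{One-Clock Alternating Timed Automata:\\ Decidability by Shortening Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
  A short, self-contained proof is given that emptiness of one-clock
  alternating timed automata over finite words is decidable. We show that
  from every sufficiently long timed word one can remove a factor, and retime
  the remaining suffix, without affecting acceptance. The proof needs neither
  a transition system on sets of configurations nor a region abstraction of
  such a system. The same argument decides universality, and containment of
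  any nondeterministic timed automaton in a one-clock alternating one.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} have a decidable emptiness problem, but they cannot
be complemented in general. Alternation provides complementation, and with two
clocks it makes emptiness undecidable. Lasota and Walukiewicz~\cite{LW08} and,
independently, Ouaknine and Worrell~\cite{OW07} proved that emptiness over
finite words is decidable for alternating automata with a single clock. The
purpose of this paper is to give a simpler proof of that theorem.

The two original proofs have a common plan. The automaton is turned into a
transition system whose states are finite sets of configurations. Regions are
used to reduce this system to a countable one, and a bisimulation lemma
justifies the reduction. An analysis of time elapse shows that the reduced
system is finitely branching and effective. Next, a well-quasi-order on its
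states is shown to be compatible with transitions. The algorithm is a pruned
search of the reachability tree.

We construct no transition system, and argue about one timed word. Cut the
word at some position. All that matters about the suffix is from which
locations it is accepted, for each of the moments at which the clock could
have been last reset. This information can be written as a word over a finite
alphabet. If the word written at one cut is a subsequence of the word written
at a later cut, then the later suffix, suitably retimed, can replace the
earlier one. By Higman's lemma this happens in every sufficiently long timed
word. So only finitely many timed words need to be tested.

Two ingredients of the original proofs remain: moments are sorted modulo~$1$,
and Higman's lemma is applied. The subset construction, the bisimulation, the
computation of successors and the simulation lemma are all replaced by one
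cut-and-paste step, Lemma~\ref{l:short}. The gain is in the proof only. As an
algorithm, our exhaustive test is worse than the known searches, which may stop
early.

\paragraph{Related work}
The combination of fractional parts with Higman's lemma comes from Abdulla and
Jonsson~\cite{AJ98} and from Ouaknine and Worrell~\cite{OW04}, on whose work
both~\cite{LW08} and~\cite{OW07} build. A more recent algorithm replaces
regions by zones and needs an entailment test between them~\cite{BSV25}.
Decidability can also be obtained from a translation to one-register
alternating automata~\cite{FHL10}, for which it is a theorem of Demri and
Lazi\'c~\cite{DL09}.

The results closest in spirit to ours concern those register automata, where
data values are compared only for equality. Genkin, Kaminski and
Peterfreund~\cite{GKP14} gave a self-contained proof of decidability, and in
that setting emptiness is known to reduce to testing words of computably
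bounded length (see~\cite{GKP14,Dan26}). Danieli~\cite{Dan25} proved a pumping
lemma, which lengthens words, by analysing runs backwards and classifying data
values by profiles taken over the remaining suffix.

Our tools are known. Evaluating an alternating automaton from the end of the
word is classical~\cite{CKS81}. Reset moments in place of clock values, and
invariance under timed automorphisms, are used in~\cite{BL12,CLP20}; invariance
of the languages of alternating timed automata is stated in~\cite{FHL10}. The
finite form of Higman's lemma (see e.g.~\cite{KS11}) and the rounding of time
stamps to a grid are standard. What we add is the labelling of cuts in
Definition~\ref{d:cut} and the shortening lemma that it supports.

\paragraph{Organization of the paper}
Section~\ref{s:ata} recalls the model. Section~\ref{s:dec} contains the whole
proof, followed by its extension to containment with many clocks on the
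left-hand side. Section~\ref{s:final} comments on the limits of the argument.

\section{Alternating Timed Automata}
\label{s:ata}

We use the model of~\cite{LW08} with a single clock $x$. A \emph{constraint}
is a boolean combination of tests $x<c$ and $x\leq c$, where
$c\in\Nat=\{0,1,\ldots\}$.

\begin{definition}[One-clock alternating timed automaton]
  An automaton $\Aa=(Q,q_0,\Sigma,F,\delta)$ consists of a finite set $Q$ of
  locations, an initial location $q_0$, a finite alphabet $\Sigma$, a set
  $F\subseteq Q$ of accepting locations, and a finite set $\delta$ of rules
  \[
    q,a,\sigma\ \mapsto\ b .
  \]
  Here $q\in Q$, $a\in\Sigma$, $\sigma$ is a constraint, and $b$ is a formula
  built with $\land$ and $\lor$ from atoms $(p,\emptyset)$ and $(p,\{x\})$,
  for $p\in Q$. For all $q$ and $a$, each real $v\geq 0$ must satisfy the
  constraint of exactly one rule for $q,a$. The formula of that rule is denoted
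  by $\delta(q,a,v)$.
\end{definition}

A \emph{timed word} is a finite sequence $z=(a_1,t_1)\ldots(a_n,t_n)$ of
letters from $\Sigma$ with real \emph{stamps} $t_1\leq\ldots\leq t_n$. Stamps
are absolute times, so the delays are the differences $t_i-t_{i-1}$. We say
that $z$ \emph{starts after} $s\in\Real$ if none of its stamps is smaller than
$s$. An \emph{input word} is a timed word that starts after $0$.

A \emph{configuration} is a pair $(q,s)$, where $q$ is a location and
$s\in\Real$ is the moment of the last reset. Thus the clock shows $t-s$ at time
$t$. The acceptance game from $(q,s)$, on a word that starts after $s$, has one
phase for each letter. In the phase for $(a,t)$, two players descend through the
formula $\delta(q,a,t-s)$, with Eve choosing at disjunctions and Adam at
conjunctions. If they reach $(p,\emptyset)$, the next configuration is $(p,s)$;
if they reach $(p,\{x\})$, it is $(p,t)$. Eve wins if the location after the
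last phase is in $F$.

\begin{definition}[Acceptance]
  For $z$ starting after $s$, let $W(z,s)$ be the set of locations $q$ such
  that Eve has a winning strategy on $z$ from $(q,s)$. The language $L(\Aa)$
  consists of the input words $w$ with $q_0\in W(w,0)$.
\end{definition}

For the empty word we have $W(\varepsilon,s)=F$. Considering the first phase of
the game gives the following recursion, which is all that we will use about
acceptance.
\begin{description}
\item[(Step)] $q\in W((a,t)z,s)$ iff $\delta(q,a,t-s)$ is true when
  $(p,\emptyset)$ is read as ``$p\in W(z,s)$'' and $(p,\{x\})$ is read as
  ``$p\in W(z,t)$''.
\end{description}
In particular, $W(w,0)$ is computable if $w$ has rational stamps.

\begin{example}\label{ex:one}
  Take locations $q_0,q_1,q_2$, with $F=\{q_0,q_2\}$, and the rules
  \begin{align*}
    q_0,a,\ttt &\ \mapsto\ (q_0,\emptyset)\land(q_1,\{x\}), &
    q_1,b,x{=}1 &\ \mapsto\ (q_2,\emptyset).
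  \end{align*}
  In all other cases the automaton keeps its location and does not reset the
  clock. Then $q_0\in W(z,s)$ iff every $a$ in $z$ is followed by a $b$ exactly
  one time unit later; $q_1\in W(z,s)$ iff $z$ contains $(b,s+1)$; and
  $q_2\in W(z,s)$ always.
\end{example}

\section{Decidability}
\label{s:dec}

In this section we prove the following results.

\begin{theorem}[\cite{LW08,OW07}]\label{t:dec}
  It is decidable whether a given one-clock alternating timed automaton accepts
  some finite timed word.
\end{theorem}

\begin{corollary}\label{c:cont}
  Universality and containment are decidable for these automata.
\end{corollary}

Fix an automaton $\Aa$, and an integer $M\geq 1$ greater than all constants in
its constraints. We begin with two direct consequences of (Step).

Call nondecreasing sequences $t_0,\ldots,t_n$ and $t'_0,\ldots,t'_n$
\emph{similar} if, for all $i<j$, the differences $t_j-t_i$ and $t'_j-t'_i$
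satisfy the same constraints with constants below $M$.

\begin{lemma}\label{l:sim}
  If $t_0,\ldots,t_n$ and $t'_0,\ldots,t'_n$ are similar then
  \[
    W\big((a_1,t_1)\ldots(a_n,t_n),\,t_0\big)=
    W\big((a_1,t'_1)\ldots(a_n,t'_n),\,t'_0\big).
  \]
\end{lemma}
\begin{proof}
  By induction on $n$; for $n=0$ both sides are $F$. For $n>0$, (Step) selects
  the same formulas on both sides. Their atoms get the same truth values by the
  induction hypothesis, because the sequences remain similar when the entries
  with index $0$, or those with index $1$, are deleted. \qed
\end{proof}

\begin{lemma}\label{l:exch}
  Let $yz$ and $yz'$ be timed words starting after $s$. If $W(z,r)=W(z',r)$
  whenever $r$ is $s$ or a stamp of $y$, then $W(yz,s)=W(yz',s)$.
\end{lemma}
\begin{proof}
  By induction on the length of $y$, the case of empty $y$ being trivial. If
  $y=(a,t)y'$, the induction hypothesis gives $W(y'z,r)=W(y'z',r)$ for $r=s$
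  and for $r=t$. Now apply (Step). \qed
\end{proof}

A \emph{timed automorphism} is an increasing bijection $f:\Real\to\Real$ with
$f(t+1)=f(t)+1$ for all $t$. It acts on timed words by changing their stamps.
Whenever $s_1<\ldots<s_p<s_1+1$ and $s'_1<\ldots<s'_p<s'_1+1$, some timed
automorphism maps each $s_j$ to $s'_j$: interpolate linearly on $[s_1,s_1+1]$
and extend by $f(t+1)=f(t)+1$.

For an integer $c$ we have $t<s+c$ iff $f(t)<f(s)+c$, and likewise for $\leq$.
So $f$ maps each nondecreasing sequence to a similar one. Moreover, all
differences that are at least $M$ satisfy the same constraints. Hence
Lemma~\ref{l:sim} has two special cases, for $z$ starting after $s$:
\begin{align}
  W(z,s)&=W(f(z),f(s)) &&\text{for every timed automorphism $f$,}\label{e:inv}\\
  W(z,s-m)&=W(z,s-M) &&\text{for every $m\geq M$.}\label{e:old}
\end{align}

We come to the central definition. It assigns to each cut of an input word an
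ordinary word over the finite alphabet $\Lambda={\cal P}(Q)^{M+1}$.

\begin{definition}\label{d:cut}
  Let $w=(a_1,t_1)\ldots(a_\ell,t_\ell)$ be an input word, and put $t_0=0$. For
  $0\leq n\leq\ell$, write $w=y_nz_n$ with $y_n$ of length $n$. Move each of
  $t_0,\ldots,t_n$ forward by an integer into the interval $(t_n-1,t_n]$, and
  let $S_n$ be the resulting set. The \emph{label} of $s\in S_n$ is
  \[
    \lambda_n(s)=\big(W(z_n,s),\ W(z_n,s-1),\ \ldots,\ W(z_n,s-M)\big)\in\Lambda .
  \]
  The word $u_n\in\Lambda^*$ lists these labels in increasing order of $s$.
\end{definition}

Note that $t_n\in S_n$, that $|u_n|\leq n+1$, and that each of
$t_0,\ldots,t_n$ has the form $s-m$ with $s\in S_n$ and $m\in\Nat$. We write
$u\subse u'$ if $u$ can be obtained from $u'$ by deleting letters.

\begin{lemma}[Shortening]\label{l:short}
  If $k<n$ and $u_k\subse u_n$, then there is a timed automorphism $f$ such that
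  $w'=y_k\,f(z_n)$ is an input word and $W(w',0)=W(w,0)$.
\end{lemma}
\begin{proof}
  As $u_k\subse u_n$, there is a strictly increasing map $h:S_k\to S_n$ with
  $\lambda_k(s)=\lambda_n(h(s))$ for all $s\in S_k$. Each of $S_k$ and $S_n$ lies
  in a half-open unit interval, so we can choose a timed automorphism $f$ with
  $f(h(s))=s$ for all $s\in S_k$. From $t_n\geq h(t_k)$ we get $f(t_n)\geq t_k$.
  Thus $f(z_n)$ starts after $t_k$, and $w'$ is an input word.

  For all $s\in S_k$ and $m\in\Nat$ we have
  \[
    W(z_k,\,s-m)\ =\ W(z_n,\,h(s)-m)\ =\ W(f(z_n),\,s-m).
  \]
  For $m\leq M$ the first equality is part of $\lambda_k(s)=\lambda_n(h(s))$.
  For $m>M$ it reduces to the case $m=M$ by~(\ref{e:old}), since $z_k$ starts
  after $s$ and $z_n$ starts after $h(s)$. The second equality is~(\ref{e:inv}).
  The numbers $s-m$ include $t_0,\ldots,t_k$, so Lemma~\ref{l:exch} gives
  $W(y_kz_k,0)=W(y_kf(z_n),0)$. \qed
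\end{proof}

\begin{example}
  Take the automaton of Example~\ref{ex:one}, $M=2$, and
  \[
    w=(a,0.3)(a,0.6)(b,1.3)(b,1.6).
  \]
  Then $S_1=\{0,\,0.3\}$ and $S_2=\{0,\,0.3,\,0.6\}$. Two labels occur:
  $\alpha=(F,F,F)$ at $0$, and $\beta=(Q,F,F)$ at the other points. So
  $u_1=\alpha\beta$ and $u_2=\alpha\beta\beta$. The embedding with $h(0)=0$ and
  $h(0.3)=0.6$ gives an $f$ that halves the numbers in $[0,\,0.6]$. The shortened
  word is $w'=(a,0.3)(b,1.15)(b,1.3)$, and it is accepted, as $w$ is.
\end{example}

It remains to see that Lemma~\ref{l:short} applies to all long words. A finite
or infinite sequence $v_0,v_1,\ldots$ of words is \emph{bad} if there are no
$k<n$ with $v_k\subse v_n$. Higman's lemma~\cite{Hig52} states that over a
finite alphabet every bad sequence is finite. We need its usual finite form. For
completeness the proof includes Nash-Williams' argument~\cite{NW63} for Higman's
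lemma itself.

\begin{lemma}\label{l:hig}
  Given a finite alphabet, one can compute $N\geq 1$ such that no sequence
  $v_0,\ldots,v_N$ of words with $|v_n|\leq n+1$ for all $n$ is bad.
\end{lemma}
\begin{proof}
  Suppose that there is an infinite bad sequence. Choose one in which each $v_i$
  is as short as possible given $v_0,\ldots,v_{i-1}$. No $v_i$ is empty, so
  infinitely many begin with the same letter, say $v_{i_j}=\gamma v'_j$ for
  $i_0<i_1<\ldots$ Then $v_0,\ldots,v_{i_0-1},v'_0,v'_1,\ldots$ is bad too, which
  contradicts the choice of $v_{i_0}$.

  Hence the finite bad sequences with $|v_n|\leq n+1$, ordered by extension, form
  a finitely branching tree without an infinite branch. By K\"onig's lemma the
  tree is finite, so $N$ exists. To find it, try $N=1,2,\ldots$; each trial
  inspects finitely many sequences. \qed
\end{proof}

Let $N$ be this number for the alphabet $\Lambda$. Call an input word
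\emph{small} if it has fewer than $N$ letters and its stamps are multiples of
$1/N$ not exceeding $NM$. There are finitely many small words, and they can be
listed.

\begin{lemma}\label{l:small}
  For every input word $w$ there is a small word $w'$ with $W(w',0)=W(w,0)$.
\end{lemma}
\begin{proof}
  If $w$ has at least $N$ letters then $u_0,\ldots,u_N$ is not bad, and
  Lemma~\ref{l:short} replaces $w$ by a shorter word. So we may assume that $w$
  has length $\ell<N$.

  We now change the sequence $0=t_0,t_1,\ldots,t_\ell$ twice, each time to a
  similar one. By Lemma~\ref{l:sim} this preserves $W(w,0)$. First, reduce to $M$
  every delay $t_i-t_{i-1}$ that exceeds $M$. A difference $t_j-t_i$ affected by
  this is at least $M$ both before and after. Now $t_\ell\leq NM$. Second, let
  $0=\varphi_0<\ldots<\varphi_p$ be the fractional parts of $t_0,\ldots,t_\ell$,
  so that $p<N$. Apply a timed automorphism that maps each $\varphi_j$ to $j/N$.
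  It fixes all integers, and the resulting word is small. \qed
\end{proof}

Theorem~\ref{t:dec} follows: $L(\Aa)$ is nonempty iff $q_0\in W(w,0)$ for one of
the small words $w$, and this is checked by (Step). Likewise, $\Aa$ is universal
iff it accepts all small words. For containment, apply Lemma~\ref{l:small} to the
disjoint union of the two automata, and look for a small word $w$ such that
$W(w,0)$ contains the first initial location but not the second. This proves
Corollary~\ref{c:cont}.

\paragraph{Remark:}
It is pointed out in~\cite{LW08} that $L(\Bb)\subseteq L(\Aa)$ remains decidable
when $\Bb$ is a nondeterministic timed automaton with any number of clocks
$x_1,\ldots,x_d$, its guards being boolean combinations of tests $x_e<c$ and
$x_e\leq c$. To obtain this we only enlarge the labels.

Take $M$ above the constants of $\Bb$ as well. Let $w$ be a shortest word in
$L(\Bb)\setminus L(\Aa)$, of length $\ell$, and fix an accepting run of $\Bb$ on
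$w$. After $n$ letters, let the run be in location $p_n$, with $x_e$ last reset at
$r^e_n\in\{t_0,\ldots,t_n\}$. Add two components to $\lambda_n(s)$: the location
$p_n$, and the set
\[
  \{\,(e,\min(m,M))\ :\ m\in\Nat,\ r^e_n=s-m\,\}.
\]
Let $N$ be the bound of Lemma~\ref{l:hig} for the enlarged, still finite,
alphabet. If $\ell\geq N$, we get $k<n$, $h$, $f$ and $w'=y_kf(z_n)\notin L(\Aa)$
as in the proof of Lemma~\ref{l:short}. Equality of labels gives $p_k=p_n$. It
also shows that if $r^e_k=s-m$, with $s\in S_k$ and $m\in\Nat$, then
$r^e_n=h(s)-m'$ with $\min(m',M)=\min(m,M)$. Hence $f(r^e_n)=s-m'$ and $r^e_k$ are
either equal or both at most $t_k-M$.

Let $\Bb$ read $w'$ using the transitions $1,\ldots,k$ of the fixed run and then
its transitions $n+1,\ldots,\ell$. Suppose that the fixed run tests a clock value
$t_j-r$ at a position $j>n$, where $r$ is the moment of the last reset. At the
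corresponding position the new run tests $f(t_j)-f(r)$, or else both this number
and the tested value are at least $M$. So all guards hold and $w'\in L(\Bb)$,
contrary to the minimality of $w$.

Thus $\ell<N$. The two changes of stamps in the proof of Lemma~\ref{l:small}
yield similar sequences, so they preserve the runs of $\Bb$ too. Therefore
containment holds iff it holds on small words.

\section{Final Remarks}
\label{s:final}

We have derived decidability of emptiness from a single operation that shortens
timed words. The restriction to one clock enters in Definition~\ref{d:cut}. The
set $W(z,s)$ depends on one reset moment, so the information at a cut is a word.
With two clocks it would be a table indexed by pairs of moments, to which
Higman's lemma does not apply. Positivity of the transition formulas, on the
other hand, is never used: the proof works unchanged for formulas with negation,
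if (Step) is taken as the definition of acceptance.

The bound $N$ for $\Lambda$ depends only on $|Q|$ and $M$. It is necessarily very
large. A primitive recursive bound would make the test of all small words
primitive recursive, and this is excluded by the lower bound of~\cite{LW08}. That
lower bound, and the undecidability results of~\cite{LW08} for silent transitions
and for infinite words, are separate results which we have not reproved.

\begin{thebibliography}{99}

\bibitem{AJ98}
P.~A. Abdulla and B.~Jonsson.
Verifying networks of timed processes.
In \emph{TACAS'98}, LNCS 1384, pages 298--312, 1998.

\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BL12}
M.~Boja\'nczyk and S.~Lasota.
A machine-independent characterization of timed languages.
In \emph{ICALP'12}, LNCS 7392, pages 92--103, 2012.

\bibitem{BSV25}
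P.~Bouyer, B.~Srivathsan, and V.~Vishwanath.
Model-checking real-time systems: revisiting the alternating automaton route.
arXiv:2501.17576, 2025.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem{CLP20}
L.~Clemente, S.~Lasota, and R.~Pi\'orkowski.
Determinisability of one-clock timed automata.
In \emph{CONCUR'20}, 2020. arXiv:2007.09340.

\bibitem{Dan25}
Y.~Danieli.
A pumping-like lemma for languages over infinite alphabets.
arXiv:2512.23403, 2025.

\bibitem{Dan26}
Y.~Danieli.
Pumping constants for infinite alphabets.
arXiv:2610.06716, 2026.

\bibitem{DL09}
S.~Demri and R.~Lazi\'c.
LTL with the freeze quantifier and register automata.
\emph{ACM Transactions on Computational Logic}, 10(3), 2009.

\bibitem{FHL10}
D.~Figueira, P.~Hofman, and S.~Lasota.
Relating timed and register automata.
In \emph{EXPRESS'10}, 2010. arXiv:1011.6432.

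\bibitem{GKP14}
D.~Genkin, M.~Kaminski, and L.~Peterfreund.
A note on the emptiness problem for alternating finite-memory automata.
\emph{Theoretical Computer Science}, 526:97--107, 2014.

\bibitem{Hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proceedings of the London Mathematical Society (3)}, 2:326--336, 1952.

\bibitem{KS11}
P.~Karandikar and Ph.~Schnoebelen.
Generalized Post embedding problems.
arXiv:1109.1691, 2011.

\bibitem{LW08}
S.~Lasota and I.~Walukiewicz.
Alternating timed automata.
\emph{ACM Transactions on Computational Logic}, 9(2), 2008. arXiv:cs/0512031.
Preliminary version in \emph{FoSSaCS'05}.

\bibitem{NW63}
C.~St.~J.~A. Nash-Williams.
On well-quasi-ordering finite trees.
\emph{Proceedings of the Cambridge Philosophical Society}, 59:833--835, 1963.

\bibitem{OW04}
J.~Ouaknine and J.~Worrell.
On the language inclusion problem for timed automata: closing a decidability gap.
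In \emph{LICS'04}, pages 54--63, 2004.

\bibitem{OW07}
J.~Ouaknine and J.~Worrell.
On the decidability and complexity of Metric Temporal Logic over finite words.
\emph{Logical Methods in Computer Science}, 3(1:8), 2007.
Preliminary version in \emph{LICS'05}.

\end{thebibliography}

\end{document}
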